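\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\Q}{\mathcal Q}
\newcommand{\bH}{\vec H}
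\newcommand{\se}{\mathsf e}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Optimal tensorial pinching]{Optimal tensorial pinching for mean curvature flow in higher codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chow recently found a tensorial curvature condition which, in dimensions $n\ge10$, is preserved by mean curvature flow and forces convergence to a round point. We determine the optimal constant in this theorem for every $n\ge2$. In particular, it holds with his constant if and only if $n\ge6$. For the same tensor and $n\ge6$, we prove a canonical neighborhood theorem, again with the optimal constant. In high dimensions we prove both theorems for larger cones, on which $|A|^2/H^2$ reaches $(3-o(1))/n$, and we show that the number $3$ is optimal for preserved cones of this kind.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

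Huisken \cite{Huisken} proved that mean curvature flow shrinks closed convex hypersurfaces to round points. For immersions $F_0:M^n\to\R^{n+q}$ of higher codimension, Andrews and Baker \cite{AB} obtained the same conclusion when $H>0$ and
\begin{equation}\label{eq:AB}
 |A|^2\le\min\Big\{\frac1{n-1},\frac4{3n}\Big\}H^2 .
\end{equation}
The first constant is the value on the cylinder $S^{n-1}\times\R$. The second is needed in their proof that the condition is preserved. Singularities below the threshold $4/(3n)$ are now well understood, through the planarity estimate and the canonical neighborhood theorem of Naff \cite{NaffPlanarity,NaffModels,NaffCanonical} and the later work \cite{LNZ,Lynch,Cheng,Ruatta}. Nguyen and Vogiatzi \cite{NV} recently proved convergence to a round point for $n\ge5$ under a condition which they call quadratic convexity. Their hypotheses also imply $|A|^2<\frac4{3n}H^2$.

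Chow \cite{Chow} crossed this threshold with two tensorial conditions. To describe them, let $B=\sum_\alpha B_\alpha\otimes\nu_\alpha$ be a symmetric two-tensor with values in the normal space, and put
\[
 \mu(B)=\max_{|u|=1}\sum_\alpha|B_\alpha u|^2,\qquad
 \lambda(B)=\max_{|u|=1}|B(u,u)|^2,\qquad
 \omega(B)=\max_{|\xi|=1}|\ip B\xi|^2,
\]
where $u$ is tangent and $\xi$ is normal. Then $\lambda\le\mu$ and $\omega\le|B|^2$, with equality in codimension one. With $A^\circ$ the traceless part of $A$, define
\[
 \cD(c)=\big\{A:\ |A^\circ|^2+n\mu(A^\circ)\le cH^2\big\}.
\]
Chow's first cone is $\cC_1=\cD(\frac1{n-1})$. His second cone $\cC_2$ is given by the inequality
\begin{equation}\label{eq:C2}
 \frac{2(2n-1)}{n-1}|A^\circ|^2+(n-4)\sum_\alpha((A_\alpha^\circ)^2)^{[2]}+2\sum_\alpha((A_\alpha^\circ)^{[2]})^2\le\frac{2(n+1)}{(n-1)(n-2)}H^2
\end{equation}
on two-forms, where $U^{[2]}(v\wedge w)=Uv\wedge w+v\wedge Uw$. For $n\ge10$ he showed that both cones are preserved, that $\cC_1$ leads to round points, and that $\cC_2$ leads to canonical neighborhoods. As $n\to\infty$, the supremum of $n|A|^2/H^2$ tends to $3/2$ on $\cC_1$ and to $4/3$ on $\cC_2$.

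\begin{example}\label{ex:sphere}
The embeddings $x\mapsto\big(x,s(xx^T-\frac{\Id}{n+1})\big)$ of $S^n$, with $s>0$, all contract to round points \cite[Appendix~A]{Chow}. On them $|A|^2/H^2$ takes every value between $\frac1n$ and $\frac{n+3}{2n+2}$. They satisfy $\cC_1$ only when $|A|^2/H^2\le\frac1n+\frac1{2(n-1)}$; see Appendix~\ref{app}.
\end{example}

Two questions arise. In which dimensions, and with which constants, do these theorems hold? How large can $|A|^2/H^2$ be on a preserved tensorial cone? For the first question, the role of \eqref{eq:AB} is played by
\[
 c_{n,k}=\min\Big\{\frac1{n-k},\frac{n+2}{6n}\Big\},\qquad k=1,2 .
\]
We have $c_{n,1}=\frac1{n-1}$ exactly when $n\ge6$, and $c_{n,2}=\frac1{n-2}$ exactly when $n\ge7$. In the first three theorems, $M^n$ is closed and connected, $q$ is arbitrary, and $F:M\times[0,T)\to\R^{n+q}$ is a maximal smooth mean curvature flow.

\begin{mainthm}\label{thm:A}
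Let $n\ge2$ and $\cC=\cD(c_{n,1})$, so that $\cC=\cC_1$ for $n\ge6$. If $A\in\cC$ at $t=0$, then:
\begin{enumerate}[label=(\roman*)]
\item $A\in\cC$ on $M\times[0,T)$.
\item For $t>0$, the tensor $A$ lies in the interior of $\cC$, and $H>0$.
\item For some $x_*\in\R^{n+q}$, the immersions $(T-t)^{-1/2}(F(\cdot,t)-x_*)$ converge smoothly to an embedding onto a round sphere as $t\uparrow T$.
\end{enumerate}
\end{mainthm}

For every $n\ge3$, this cone contains spheres from Example~\ref{ex:sphere} with $|A|^2>\frac4{3n}H^2$.

In the next theorem, $\widehat A$ is the component of $A$ orthogonal to the mean curvature vector $\bH$. An ancient model solution is a complete, connected, nonflat ancient flow in an affine $(n+1)$-plane which is uniformly two-convex and noncollapsed. Closeness is measured after rescaling, as in \cite[Definition~2.5]{NaffCanonical}.

\begin{mainthm}\label{thm:B}
Let $n\ge6$ and $\cC=\cD(c_{n,2})$. If $A\in\cC$ at $t=0$, then assertions (i) and (ii) of Theorem~\ref{thm:A} hold. Moreover:
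\begin{enumerate}[label=(\roman*),start=3]
\item $\limsup_{H\to\infty}|A|^2/H^2\le\frac1{n-1}$, and $|\widehat A|\le CH^{1-\delta}$ for some $C,\delta>0$.
\item If $\eps_0>0$ is sufficiently small and $K_0$ is sufficiently large, there is $H_0$ with the following property. Whenever $Q=H(p,t)\ge H_0$, the flow is $\eps_0$-close to an ancient model solution on $B_{g(t)}(p,K_0Q^{-1})\times[t-K_0Q^{-2},t]$.
\end{enumerate}
\end{mainthm}

In the dimensions treated by Chow, the cones can be enlarged.

\begin{mainthm}\label{thm:C}
Theorem~\ref{thm:A} (for $k=1$) and Theorem~\ref{thm:B} (for $k=2$) remain true if $\cC$ is defined by either of the following inequalities, where $\mu,\lambda,\omega$ are evaluated at $A^\circ$ and $\theta=\frac n{2(n-4)}$:
\begin{align}
 |A^\circ|^2+9\mu+(n-9)\lambda&\le\frac{H^2}{n-k}&&(n\ge10),\label{eq:coneE}\\
 \theta|A^\circ|^2+(1-\theta)\omega+40\mu+(n-40)\lambda&\le\frac{H^2}{n-k}&&(n\ge40).\label{eq:coneG}
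\end{align}
For $n\ge26$, Theorem~\ref{thm:B} also remains true for the cone on which
\begin{equation}\label{eq:coneF}
 |A|^2+\sum_{i=1}^2\Big(\frac{n-4}2\sum_\alpha|A_\alpha e_i|^2-\ip{A(e_i,e_i)}{\bH}\Big)\le\frac{H^2}{n-2}
\end{equation}
for all orthonormal $e_1,e_2$. This cone strictly contains $\cC_2$ in high codimension, and contains it in every codimension.
\end{mainthm}

The cones \eqref{eq:coneE} and \eqref{eq:coneG} contain $\cD(\frac1{n-k})$. They admit the spheres of Example~\ref{ex:sphere} up to $n|A|^2/H^2=2-O(1/n)$ and $3-O(1/n)$, respectively. The latter range extends well past the value $2$ on the self-shrinking products of two spheres.

Our last theorem gives the optimality statements. By a \emph{tensorial cone} we mean a set $\{\Psi(A^\circ)\le H^2\}$, where $\Psi$ is semialgebraic and is the maximum of a compact $O(n)$-invariant family of positive definite $O(q)$-invariant quadratic forms. The cones $\cD(c)$, $\cC_2$, \eqref{eq:coneE} and \eqref{eq:coneG} are tensorial.

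\begin{mainthm}\label{thm:D}
Let $n\ge2$ and $q\ge2$.
\begin{enumerate}[label=(\roman*)]
\item If $c>\frac{n+2}{6n}$, there is an embedded sphere with $A\in\cD(c)$ whose flow immediately leaves $\cD(c)$. The constants $c_{n,1}$ and $c_{n,2}$ in Theorems~\ref{thm:A} and~\ref{thm:B} cannot be increased in any dimension.
\item The cone $\cC_1$ is not preserved for $2\le n\le5$, and $\cC_2$ is not preserved for $3\le n\le9$.
\item If $q>n(n+1)/2$, every tensorial cone which is preserved by mean curvature flow of closed immersions is contained in $\{|A|^2\le\frac3{n+2}H^2\}$.
\end{enumerate}
\end{mainthm}

Together with \cite{Chow}, this shows that $\cC_1$ is preserved exactly when $n\ge6$, and $\cC_2$ exactly when $n\ge10$. We do not know whether initial data in $\cC_1$ nevertheless contract to round points when $3\le n\le5$. For $n=2$, the Veronese surface shows that they need not. We also note that $\cD(c_{n,2})$ does not contain $\cC_2$, and that we obtain no enlargement of $\cC_2$ itself for $10\le n\le25$.

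The main new step is an identity for the reaction terms, proved in Section~\ref{sec:conditions}. Each quantity in our pinching conditions is the trace of a Gram matrix on the normal space. We separate the direction of this matrix from its failure to have rank one. The reaction terms then split into a quadratic form in the directions and a linear expression in the rank defects, and the commutators are controlled by the rank defects alone. One computation treats all the cones.

We do not use the nonlinear deformation or the pinching sets of \cite{Chow}. In Section~\ref{sec:deform} we join each cone to a scalar cone through preserved cones, in the spirit of B\"ohm and Wilking \cite{BW}. We move along this path by applying the strong maximum principle to blow-up limits, as in White's convexity theorem \cite{White} and in \cite[Lemma~7.1]{Chow}. The flow is then scalar pinched at high curvature, and the results of Andrews--Baker and Naff finish the proofs in Sections~\ref{sec:round} and~\ref{sec:canonical}. Theorem~\ref{thm:D} is proved in Section~\ref{sec:sharp}.

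\section{Maximum principles and derivative estimates}

The arguments in this section are those of \cite[Propositions~2.1, 2.2, 3.12 and 3.14]{Chow}, arranged for a general defining function.

\subsection{Notation and evolution equations}
Let $V$ and $N$ be Euclidean spaces of dimensions $n\ge2$ and $q$. We use orthonormal frames to regard $A$ as an element of $\Sym^2V\otimes N$. Put $\bH=\tr A$ and $H=|\bH|$. Choose a unit vector $\nu$ with $\bH=H\nu$, and write $A=h\otimes\nu+\widehat A$, where $h=\ip A\nu$. By \cite{AB},
\begin{equation}\label{eq:Q}
 (\nabla_t-\Delta)A=\Q(A),\qquad \Q(A)_\alpha=\sum_\beta\ip{A_\alpha}{A_\beta}A_\beta+\sum_\beta[A_\beta,[A_\beta,A_\alpha]].
\end{equation}
The tensor $\nabla A$ lies in $\Sym^3V\otimes N$. For $Z$ in this space, let $Z_j=Z(e_j,\cdot,\cdot)$ and $|\tr Z|^2=\sum_j|\tr Z_j|^2$. Then \cite[Proposition~6]{AB}
\begin{equation}\label{eq:kato}
 |\tr Z|^2\le\tfrac{n+2}3|Z|^2 .
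\end{equation}
For $0\le j\le n-1$, we denote by $A^{(j)}$ the second fundamental form of $S^{n-j}\times\R^j$, scaled so that $H=1$.

\subsection{Maximum principles}

\begin{definition}\label{def:adm}
Let $\Phi=\min_w\Phi_w$ be the minimum of a compact $O(V)$-invariant family of $O(N)$-invariant quadratic forms on $\Sym^2V\otimes N$. We call $\Phi$ \emph{admissible} if there are $C,\chi>0$ such that:
\begin{enumerate}[label=(\alph*)]
\item $\Phi(A)\le CH^2-|A|^2$.
\item $\sum_j\Phi_w(Z_j)\le-\chi|Z|^2$ for all $w$ and all $Z\in\Sym^3V\otimes N$.
\item For every $A$ there is $w$ with $\Phi_w(A)=\Phi(A)$ and
\[
 D\Phi_w(A)[\Q(A)]=\beta\Phi(A)+\cS,\qquad 0\le\beta\le C|A|^2,\quad\cS\ge0,
\]
where $\cS>0$ if $H>0$ and $\widehat A\ne0$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:max}
Let $\Phi$ be admissible, and consider a smooth flow of a connected manifold $M$.
\begin{enumerate}[label=(\roman*)]
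\item If $M$ is closed, the condition $\Phi\ge0$ is preserved.
\item Suppose that $\Phi\ge0$ on $M\times(t_1,t_0]$ and $\Phi=0$ at $(p,t_0)$. Then $\nabla A=0$ at time $t_0$, and $A(p,t_0)=HA^{(j)}$ for some $j$, in suitable frames.
\item If $M$ is closed, $\Phi(A^{(0)})>0$, and $\Phi\ge0$ at $t=0$, then $\Phi>0$ and $H>0$ for $t>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
At a given point, choose $w$ as in (c). Extend the frames by parallel transport, first in time and then along radial geodesics. The smooth function $\Phi_w(A)$ touches $\Phi(A)$ from above, and at the given point
\begin{equation}\label{eq:barrier}
 (\partial_t-\Delta)\Phi_w=D\Phi_w(A)[\Q(A)]-2\sum_j\Phi_w(\nabla_jA)\ge\beta\Phi+\cS+2\chi|\nabla A|^2 .
\end{equation}
On a compact time interval, choose $C'>\sup\beta$. By \eqref{eq:barrier}, the function $\Phi+\eps e^{C't}$ has no first zero. This proves (i).

In (ii), \eqref{eq:barrier} shows that $\Phi$ is a nonnegative viscosity supersolution of the heat equation. By the strong minimum principle \cite[Corollary~2.4]{DaLio}, it vanishes identically. The left side of \eqref{eq:barrier} is then nonpositive at every point, so $\nabla A=0$ and $\cS=0$. If $H=0$, then $A=0$ by (a). Otherwise $\widehat A=0$ and $h$ is parallel. The Ricci identity and the Gauss equation give $h_ih_j(h_i-h_j)=0$ for its eigenvalues, so the nonzero eigenvalues coincide.

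For (iii), suppose that $\Phi$ vanishes at a positive time. Then (ii) applies. Since $\Phi(A^{(0)})>0$, there is a unit vector $v$ with $A(v,v)=0$. As $A$ is parallel, the complete geodesic tangent to $v$ is mapped to a straight line. This is impossible for closed $M$. Finally, $\Phi>0$ implies $H>0$ by (a).
\end{proof}

\subsection{Derivative estimates}

\begin{proposition}\label{prop:der}
Let $\Phi$ be admissible, and let a closed flow satisfy $\Phi>0$ on $M\times[\tau,T)$. Then there is a constant $C$ such that, on this set,
\begin{equation}\label{eq:der}
 |A|\le CH,\quad|\nabla A|\le CH^2,\quad|\nabla^2A|\le CH^3,\quad|\nabla H^{-1}|+|\partial_tH^{-2}|\le C.
\end{equation}
\end{proposition}

\begin{proof}
The first bound follows from (a). Let $\bar\Phi$ be the average of one form $\Phi_w$ over $O(V)$. Then $\bar\Phi\ge\Phi$, and $\bar\Phi$ satisfies (b). For small $\delta>0$, the smooth function $P=\bar\Phi(A)+\delta H^2$ is therefore comparable to $H^2$, and
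\[
 (\partial_t-\Delta)P\ge\chi|\nabla A|^2-CP^2 .
\]
The evolution equations \cite[Proposition~9]{AB} give $(\partial_t-\Delta)|\nabla A|\le CP|\nabla A|$ where $\nabla A\ne0$. At a new positive maximum of $v=|\nabla A|/P$, we obtain $0\le Pv(C-\chi v^2)$. Hence $v$ is bounded.

It follows that $|\nabla P|^2\le CP^3$ and $|(\partial_t-\Delta)P|\le CP^2$. Put $v_2=|\nabla^2A|^2/P^3$. The same evolution equations and Young's inequality give
\[
 (\partial_t-\Delta)v_2\le C_1P(v_2+1),\qquad(\partial_t-\Delta)v^2\le P(C-v_2).
\]
The maximum principle now bounds $v_2+(C_1+1)v^2$. The last estimate in \eqref{eq:der} follows from the others and the trace of \eqref{eq:Q}.
\end{proof}

\section{Preserved curvature conditions}\label{sec:conditions}

Fix $\sigma\in(0,2/n)$ with $n\sigma^2\le2(1-\sigma)^2$. We will take $\sigma=1/n$ for all cones except \eqref{eq:coneF}. Set
\[
 B=A-\sigma\Id\otimes\bH,\qquad \ell=2\sigma-n\sigma^2>0,
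\]
so that $|A|^2=|B|^2+\ell H^2$. Let $\mu_1\ge\dots\ge\mu_n$ be the eigenvalues of $G=\sum_\alpha B_\alpha^2$. Given $c>0$ and nonnegative numbers $b=(b_1,b_2,b_3,b_4)$ with $b_1\ge b_2$, define
\begin{equation}\label{eq:Phi}
 \Phi(A)=cH^2-\Psi,\qquad\Psi=|B|^2+b_1\mu_1+b_2\mu_2+b_3\lambda(B)+b_4\,\omega(B).
\end{equation}
We also put
\[
 \gamma=\frac c\ell,\qquad\Gamma=1+b_4+\frac{b_1+b_2+b_3}n .
\]

\begin{proposition}\label{prop:adm}
The function $\Phi$ is admissible if
\begin{equation}\label{eq:G}
 c+\ell<\frac3{n+2}+\frac{b_1\sigma^2}2
\end{equation}
and one of the following conditions holds:
\begin{enumerate}[label=\textup{(\Roman*)}]
\item $b_2=b_3=b_4=0$, \quad $6\gamma\le b_1+2$, \quad and \quad $\gamma^2<1+b_1/n$.
\item $b_4=0$, \quad $8\gamma\le b_1+1$, \quad and \quad $\gamma^2<1+(b_1+b_2)/n$.
\item $b_4\le1$, \quad $36\gamma\le b_1+1$, \quad and \quad $\gamma^2<\Gamma\le4$.
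\end{enumerate}
\end{proposition}

We first write $\Phi$ as a minimum. Let $w=(e_1,e_2,u,E)$, where $e_1,e_2\in V$ are orthonormal and $u\in V$, $E\in\Sym^2V$ have norm one. For $U\in\Sym^2V$, set
\[
 \pi_0U=U,\quad\pi_1U=Ue_1,\quad\pi_2U=Ue_2,\quad\pi_3U=\ip{Uu}u,\quad\pi_4U=\ip UE .
\]
With $b_0=1$, the function $\Phi$ is the minimum of the forms
\[
 \Phi_w(A)=cH^2-\sum_{s=0}^4b_s\sum_\alpha|\pi_sB_\alpha|^2 .
\]
Condition (a) of Definition~\ref{def:adm} holds with $C=c+\ell$.

\subsection{The gradient terms}

\begin{lemma}\label{lem:grad}
If \eqref{eq:G} holds, then $\Phi$ satisfies condition (b) of Definition~\ref{def:adm}.
\end{lemma}

\begin{proof}
Complete $e_1$ to an orthonormal basis. Put $\tau_j=\tr Z_j$ and $Z'_j=Z_j-\sigma\Id\otimes\tau_j$. By the symmetry of $Z$, we have $\sum_j(Z_j')_{1j}=(1-\sigma)\tau_1$, and $(Z'_1)_{1j}-(Z'_j)_{11}=\sigma\tau_j$ for $j>1$. These identities involve distinct terms of the sum $\sum_{j,k}|(Z_j')_{1k}|^2$. Hence
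\[
 \sum_{j,k}|(Z_j')_{1k}|^2\ge\frac{(1-\sigma)^2}n|\tau_1|^2+\frac{\sigma^2}2\sum_{j>1}|\tau_j|^2\ge\frac{\sigma^2}2|\tr Z|^2 .
\]
Thus $-\sum_j\Phi_w(Z_j)\ge|Z|^2-(c+\ell-b_1\sigma^2/2)|\tr Z|^2$, and we conclude by \eqref{eq:kato}.
\end{proof}

\subsection{The commutator terms}
Fix $A$ with $B\ne0$, and write $m=|B|^2$, $\lambda=\lambda(B)$, $\omega=\omega(B)$ and $B_\xi=\ip B\xi$. We choose a minimizing $w$ as follows. Let $e_1,\dots,e_n$ be an orthonormal basis with $Ge_i=\mu_ie_i$. Let $u$ maximize $|B(u,u)|$. Let $E=B_\zeta/\sqrt\omega$, where the unit vector $\zeta$ maximizes $|B_\zeta|$. Put $R_\alpha=\sum_\beta[B_\beta,[B_\beta,B_\alpha]]$ and
\[
 (K_s)_{\alpha\beta}=\ip{\pi_sB_\alpha}{\pi_sB_\beta},\qquad T_s=\sum_\alpha\ip{\pi_sB_\alpha}{\pi_sR_\alpha}.
\]
The \emph{rank defect} of a positive semidefinite matrix $K$ is
\[
 \se(K)=\tr K-\frac{|K|^2}{\tr K},\qquad\se(0)=0.
\]
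The inequality $|K|^2\le\|K\|_\op\tr K$ and Cauchy--Schwarz give
\begin{equation}\label{eq:defect}
 \se(K)\ge\tr K-\|K\|_\op\ge0,\qquad\se(K+K')\ge\se(K)+\se(K').
\end{equation}
We write $\se_s=\se(K_s)$.

\begin{lemma}\label{lem:comm}
We have $\se_0\ge\se_1$ and
\begin{gather*}
 T_0\le\min\{4\mu_1,2m\}\,\se_0,\qquad 2T_1\le(5\mu_1+3\mu_2)\,\se_1,\qquad T_1+T_2\le4\mu_1(\se_1+\se_2),\\
 T_3\le4\lambda\,\se_1,\qquad T_4\le2\mu_1\se_0 .
\end{gather*}
\end{lemma}

\begin{proof}
For $1\le i\le n$, let $K^{(i)}_{\alpha\beta}=\ip{B_\alpha e_i}{B_\beta e_i}$ and $T^{(i)}=\sum_\alpha\ip{B_\alpha e_i}{R_\alpha e_i}$. Then $\tr K^{(i)}=\mu_i$ and $K_0=\sum_iK^{(i)}$. By \eqref{eq:defect}, $\se_0\ge\sum_i\se(K^{(i)})\ge\se_1$. As in \cite[Lemma~3.5]{Chow}, we express the commutators through anticommutators:
\[
 T^{(i)}=\mu_i^2+3\sum_{\alpha,\beta}|B_\beta B_\alpha e_i|^2-\sum_{\alpha,\beta}|(B_\alpha B_\beta+B_\beta B_\alpha)e_i|^2 .
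\]
The first sum equals $\sum_j\mu_j|B_{ij}|^2$, where $B_{ij}=B(e_i,e_j)$. Taking components along $e_i$ shows that the second sum is at least $4|K^{(i)}|^2$. Therefore
\begin{equation}\label{eq:row}
 T^{(i)}\le4\mu_i\,\se(K^{(i)})-3\sum_j(\mu_i-\mu_j)|B_{ij}|^2 .
\end{equation}
Summed over $i\le2$, or over all $i$, the last term is nonpositive. This gives the bound for $T_1+T_2$, and also $T_0\le4\mu_1\se_0$.

Since $K_1\ge B_{11}\otimes B_{11}$, we have $\se_1\le\mu_1-|B_{11}|^4/\mu_1\le2\sum_{j>1}|B_{1j}|^2$. Hence \eqref{eq:row} gives $T_1\le4\mu_1\se_1-\frac32(\mu_1-\mu_2)\se_1$.

Next, $T_0=\sum_{\alpha,\beta}|[B_\alpha,B_\beta]|^2$. We use a normal frame which diagonalizes $K_0$, and the inequality $|[U,U']|^2\le2|U|^2|U'|^2$ for symmetric matrices \cite{CDK}. This gives
\[
 T_0\le2\sum_{\alpha\ne\beta}|B_\alpha|^2|B_\beta|^2=2m\,\se_0 .
\]
Since $K_0\zeta=\omega\zeta$, we also have $T_4=\sum_\beta|[B_\beta,B_\zeta]|^2\le T_0/2$.

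For $T_3$ we use maximality on the unit sphere, an idea which goes back to Ros \cite{Ros}. Observe that $\lambda=\max_{|\xi|=1}\|B_\xi\|_\op^2$. In particular $\|K_1\|_\op\le\lambda$, so $\se_1\ge\mu_1-\lambda$. Write $B(u,u)=\sqrt\lambda\,\xi$. The matrix $\sqrt\lambda\Id-B_\xi$ annihilates $u$ and has eigenvalues in $[0,2\sqrt\lambda]$. Thus
\[
 T_3=2\sqrt\lambda\sum_\beta\ip{B_\beta u}{(\sqrt\lambda\Id-B_\xi)B_\beta u}\le4\lambda\Big(\sum_\beta|B_\beta u|^2-\lambda\Big)\le4\lambda(\mu_1-\lambda)\le4\lambda\se_1.\qedhere
\]
\end{proof}

\subsection{The reaction terms}
Let
\[
 k_s=\tr K_s,\qquad y_s=k_s-K_s(\nu,\nu),\qquad z_s=\frac{K_s}{k_s}-\nu\otimes\nu,\qquad L=m+\frac\Psi\gamma,
\]
with $z_s=0$ if $k_s=0$. Thus $k_0=m$ and $\Psi=\sum_sb_sk_s$. Moreover, $z_0=0$ only if $\widehat A=0$.

\begin{lemma}\label{lem:identity}
We have $D\Phi_w(A)[\Q(A)]=\beta\Phi(A)+\cS_1+\cS_2$, where $\beta=2|h|^2+\frac2\gamma\sum_sb_sy_s$ and
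\[
 \cS_1=\sum_sb_sk_s\big(L|z_s|^2-2m\ip{z_0}{z_s}\big),\qquad\cS_2=\sum_sb_s(L\se_s-2T_s).
\]
Furthermore,
\begin{equation}\label{eq:S1}
 \cS_1\ge\frac{m\Psi}L\Big(\frac\Psi{\gamma^2}-m\Big)|z_0|^2 .
\end{equation}
\end{lemma}

\begin{proof}
A dot denotes the derivative in the direction $\Q(A)$, with $w$ fixed. The matrix $(\ip{A_\alpha}{A_\beta})$ equals $K_0+\ell H^2\nu\otimes\nu$, and $A$ and $B$ have the same commutators. By \eqref{eq:Q},
\[
 \tfrac12(H^2)^{\textstyle\cdot}=|h|^2H^2,\qquad\tfrac12\dot k_s=\ip{K_0}{K_s}+\ell H^2(k_s-y_s)+T_s,
\]
and $|h|^2=m-y_0+\ell H^2$. The definition of $z_s$ gives
\[
 \ip{K_0}{K_s}=mk_s\ip{z_0}{z_s}+k_s(m-y_0)-my_s,\qquad2y_s=k_s|z_s|^2+\se_s .
\]
The first of these identities yields
\[
 \tfrac12\dot\Phi_w=|h|^2\Phi+\sum_sb_s\big((m+\ell H^2)y_s-mk_s\ip{z_0}{z_s}-T_s\big).
\]
Substituting $m+\ell H^2=L+\Phi/\gamma$ and using the second identity, we obtain the stated formula.

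For $s\ge1$, we have $L|z_s|^2-2m\ip{z_0}{z_s}\ge-m^2|z_0|^2/L$. Hence
\[
 \cS_1\ge m|z_0|^2\Big(L-2m-\frac{m(\Psi-m)}L\Big)=\frac mL\big((L-m)^2-m\Psi\big)|z_0|^2,
\]
which is \eqref{eq:S1}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:adm}]
It remains to verify (c). If $B=0$, it holds with $\beta=2|h|^2$ and $\cS=0$. Let $B\ne0$. We must show that $\cS=\cS_1+\cS_2$ is nonnegative, and positive if $z_0\ne0$.

In cases (I) and (II), we have $\Psi\ge(1+\frac{b_1+b_2}n)m>\gamma^2m$. By \eqref{eq:S1}, it then suffices to prove $\cS_2\ge0$.

\emph{Case} (I). Scale so that $\mu_1=1$, and put $\kappa=6/(b_1+2)\le3$. Then
\[
 L\ge m+\kappa(m+b_1)=8+(1+\kappa)(m-2).
\]
If $m\ge2$, then $L\ge8$, and Lemma~\ref{lem:comm} gives $\cS_2\ge0$. If $m<2$, we use $2T_0\le4m\se_0$. Since $\mu_2\le m-1$, we also have $2T_1\le(2+3m)\se_1$. With $3-\kappa=b_1\kappa/2$ and $\se_0\ge\se_1$, this gives
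\[
 \cS_2\ge(2-m)\big[(3-\kappa)\se_0+b_1(2-\kappa)\se_1\big]\ge(2-m)\,b_1\Big(2-\frac\kappa2\Big)\se_1\ge0 .
\]

\emph{Case} (II). We have $(1+b_1)L\ge8\Psi\ge8(1+b_1)\mu_1+8b_3\lambda$. By Lemma~\ref{lem:comm} and $b_1\ge b_2$,
\[
 \cS_2\ge(L-8\mu_1)(\se_0+b_1\se_1+b_2\se_2)-8b_3\lambda\se_1\ge\big[(1+b_1)(L-8\mu_1)-8b_3\lambda\big]\se_1\ge0 .
\]

\emph{Case} (III). Here the right side of \eqref{eq:S1} may be negative, and we compensate with the rank defect. We claim that
\begin{equation}\label{eq:claim}
 \frac{m\Psi}L\Big(m-\frac\Psi\Gamma\Big)|z_0|^2\le\frac23L\se_0 .
\end{equation}
Put $x=\Psi/m$ and $r=\omega/m$. We may assume that $x<\Gamma$. Since $\|K_0\|_\op=\omega$, we have $|z_0|^2\le1+r$ and $\se_0\ge m(1-r)$. The inequalities $\omega\le n\lambda$ and $\omega\le m$ give $x\ge1+(\Gamma-1)r$, which is equivalent to
\[
 (\Gamma-x)(1+r)\le(1-r)(x+\Gamma-2).
\]
Also $L\ge m(1+x/\sqrt\Gamma)$. The left side of \eqref{eq:claim} is therefore at most
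\[
 Lm\,\frac{x(\Gamma-x)(1+r)}{(x+\sqrt\Gamma)^2}\le L\se_0\,\frac{x(x+\Gamma-2)}{(x+\sqrt\Gamma)^2}.
\]
For $1\le x\le\Gamma\le4$,
\[
 3x(x+\Gamma-2)-2(x+\sqrt\Gamma)^2=x(x+3\Gamma-4\sqrt\Gamma-6)-2\Gamma\le x(x-2)-2\Gamma\le0 .
\]
This proves \eqref{eq:claim}. Since $\gamma^2<\Gamma$, it follows that $\cS_1+\frac23L\se_0\ge0$, with strict inequality if $z_0\ne0$.

Finally, $(1+b_1)L\ge36\Psi$ gives $(1+b_1)(L/3-12\mu_1)\ge12b_3\lambda$. Using $b_4\le1$ and Lemma~\ref{lem:comm}, we conclude that
\[
 \cS_2-\tfrac23L\se_0\ge(L/3-12\mu_1)(\se_0+b_1\se_1+b_2\se_2)-8b_3\lambda\se_1\ge0.\qedhere
\]
\end{proof}

\section{Deforming the cones}\label{sec:deform}

For $k\in\{1,2\}$ and $\eps>0$, the scalar function
\begin{equation}\label{eq:scalar}
 \Big(\frac1{n-k+1}+\eps\Big)H^2-|A|^2
\end{equation}
has the form \eqref{eq:Phi}, with $b=0$ and $c=\frac1{n-k+1}-\ell+\eps$.

\begin{proposition}\label{prop:deform}
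Let $\Phi$ be given by \eqref{eq:Phi}. Suppose that, for the same $\sigma$ and all small $\eps>0$, both $\Phi$ and \eqref{eq:scalar} satisfy \eqref{eq:G} and the same one of \textup{(I)--(III)}. Suppose also that
\begin{equation}\label{eq:cyl}
 \Phi(A^{(j)})>0\quad(j<k),\qquad\Phi(A^{(j)})\le0\quad(j\ge k).
\end{equation}
Then every maximal closed connected flow with $\Phi\ge0$ at $t=0$ satisfies $\Phi>0$ for $t>0$, the estimates \eqref{eq:der} for $t\ge T/2$, and
\[
 \limsup_{H\to\infty}\frac{|A|^2}{H^2}\le\frac1{n-k+1}.
\]
\end{proposition}

\begin{proof}
The first two assertions follow from Propositions~\ref{prop:adm}, \ref{prop:max} and~\ref{prop:der}. The time $T$ is finite and $|A|$ is unbounded \cite[Propositions~3.10--3.11]{Smoczyk}, so $H$ is unbounded. Let $\cL$ be the set of limits of $A/H$, in orthonormal frames, along sequences with $H\to\infty$. This set is compact and nonempty.

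Given $A_*\in\cL$, rescale the flow about a corresponding sequence so that $H=1$ at the base points. By \eqref{eq:der}, we have $\frac12\le H\le2$ and $|A|\le C$ on backward parabolic neighborhoods of a fixed size. A subsequence converges smoothly on a smaller connected neighborhood \cite[Corollary~4.4]{NaffCanonical}. On the limit flow, $A/H\in\cL$ everywhere, and $A=A_*$ at the base point. Proposition~\ref{prop:max}(ii) thus has the following consequence: if $\Phi'$ is admissible and $\min_\cL\Phi'=0$, then $\Phi'(A^{(j)})=0$ for some $j$.

Let $\eps>0$ be small. Put $\Phi^1=\Phi-\eps H^2$, let $\Phi^0$ be the function \eqref{eq:scalar}, and let $\Phi^s=s\Phi^1+(1-s)\Phi^0$ for $0\le s\le1$. The function \eqref{eq:Phi} is affine in $(b,c)$. Each set of hypotheses in Proposition~\ref{prop:adm} is convex in $(b,c)$ and remains valid when $c$ decreases. Hence every $\Phi^s$ is admissible.

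Both $\Phi^0$ and $\Phi^1$ are positive at $A^{(j)}$ for $j<k$ and negative at $A^{(j)}$ for $j\ge k$. The same is then true of $\Phi^s$, and so the continuous function $s\mapsto\min_\cL\Phi^s$ has no zero. For small $\eps$, we have $\Phi^1\ge0$ at time $T/2$, hence at all later times and on $\cL$. It follows that $\Phi^0>0$ on $\cL$. Now let $\eps\to0$.
\end{proof}

\begin{lemma}\label{lem:verify}
Each cone in Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C} equals $\{\Phi\ge0\}$ for a function $\Phi$ which satisfies the hypotheses of Proposition~\ref{prop:deform}. Here $k=2$ for the cone \eqref{eq:coneF}.
\end{lemma}

\begin{proof}
First take $\sigma=\ell=1/n$. Then $B=A^\circ$, $\gamma=nc$, and \eqref{eq:G} reads
\begin{equation}\label{eq:G'}
 \gamma<\frac{2(n-1)}{n+2}+\frac{b_1}{2n}.
\end{equation}
For \eqref{eq:scalar} we have $\gamma=\frac{k-1}{n-1}+n\eps$. If $k=1$, this satisfies \eqref{eq:G'} and all of (I)--(III). If $k=2$, it satisfies \eqref{eq:G'} and (I) for $n\ge6$, (II) for $n\ge10$, and (III) for $n\ge40$.

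For $\cD(c_{n,k})$, take $b=(n,0,0,0)$. Then $6\gamma\le n+2$ and $\gamma\le7/5<\sqrt2$, so (I) holds. The right side of \eqref{eq:G'} is at least $3/2$ if $n\ge4$. For $n\le3$ it is at least $1$, while $\gamma<1$.

For \eqref{eq:coneE}, take $b=(9,0,n-9,0)$. Then $\gamma\le\frac n{n-2}\le\frac54$ and $\gamma^2\le1+\frac9{2(n-2)}<1+\frac9n$. Thus (II) and \eqref{eq:G'} hold.

For \eqref{eq:coneG}, take $b=\theta^{-1}(40,0,n-40,1-\theta)$. Then
\[
 \gamma=\frac{2(n-4)}{n-k}<2,\qquad\Gamma=\frac{4(n-4)}n,\qquad b_1\ge72,\qquad b_4<1 .
\]
Since $n(n-4)<(n-k)^2$, condition (III) holds. The right side of \eqref{eq:G'} exceeds $2$.

In codimension one, the left sides of \eqref{eq:coneE} and \eqref{eq:coneG} equal $|A^\circ|^2+n\mu$. At $A^{(j)}$ this quantity is $0$ for $j=0$, is $\frac1{n-1}$ for $j=1$, and is at least $\frac j{n(n-j)}+\frac1n=\frac1{n-j}$ for $j\ge1$. Since $c_{n,2}>\frac1{n-1}$ for $n\ge6$, \eqref{eq:cyl} follows in all three cases.

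For \eqref{eq:coneF}, take $\sigma=\frac1{n-4}$ and $b=(\frac{n-4}2,\frac{n-4}2,0,0)$. Expanding $B$ shows that the cone is $\{\Phi\ge0\}$ with
\[
 \ell=\frac{n-8}{(n-4)^2},\qquad c+\ell=\frac1{n-2}+\frac1{n-4},\qquad\gamma=\frac{n-2+\frac4{n-2}}{n-8}.
\]
For $n\ge26$ we have $c+\ell<\frac3{n+2}$ and $\gamma<1.35$. Hence $8\gamma<12\le b_1+1$ and $\gamma^2<1.83<2-\frac4n$, so (II) holds. The function \eqref{eq:scalar} satisfies \eqref{eq:G} and has $\gamma=\frac{n+8}{(n-1)(n-8)}+O(\eps)<\frac18$. Finally, the sum over $i$ in \eqref{eq:coneF} is negative at $A^{(0)}$ and $A^{(1)}$. For $j\ge2$, it vanishes at $A^{(j)}$ when $e_1,e_2$ are flat directions. This gives \eqref{eq:cyl}.
\end{proof}

Assertions (i) and (ii) of Theorem~\ref{thm:A} now follow for all of our cones.

\section{Round extinction}\label{sec:round}

We use the theorem of Andrews and Baker \cite[Theorem~1]{AB}: if a closed connected immersion satisfies $H>0$ and \eqref{eq:AB}, then its flow satisfies assertion (iii) of Theorem~\ref{thm:A}.

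\begin{proof}[Proof of Theorem~\ref{thm:A}, and of Theorem~\ref{thm:C} for $k=1$]
By Proposition~\ref{prop:deform}, $|A^\circ|/H\to0$ as $H\to\infty$. Choose $(p_j,t_j)$ with $H(p_j,t_j)=\max_{M\times[0,t_j]}H\to\infty$, and rescale so that this maximum is $1$. Since $|A|\le CH$, the rescaled flows have uniformly bounded curvature at all earlier times. By \cite[Corollary~4.4]{NaffCanonical}, a subsequence of the final time slices converges smoothly, in the pointed sense, to a complete connected immersion.

On the limit, $A^\circ=0$ where $H>0$, and $A=0$ where $H=0$. The limit is thus totally umbilic, with $H=1$ at the base point. As $n\ge2$, it is a round sphere. Since the limit is compact and $M$ is connected, the convergence takes place on all of $M$. For large $j$, the immersion $F(\cdot,t_j)$ therefore satisfies $H>0$ and \eqref{eq:AB}, and the theorem of Andrews and Baker applies.
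\end{proof}

\section{Canonical neighborhoods}\label{sec:canonical}

We need two known results. The first is the pointwise inequality behind Naff's planarity estimate \cite{NaffPlanarity}, in the form given by Lee, Naff, and Zhu \cite[proof of Theorem~1.1]{LNZ}; see also \cite[Lemma~5.1]{Cheng}.

\begin{proposition}\label{prop:naff}
Let $n\ge5$ and $\frac1n<c_0<\min\{\frac4{3n},\frac{3(n+1)}{2n(n+2)}\}$. There are $c_1>c_0$ and $\delta\in(0,1)$ with the following property. On a region of a flow where $H>0$ and $|A|^2\le c_0H^2$, the function
\[
 v=\big(|\widehat A|^2(c_1H^2-|A|^2)^{\delta-1}\big)^{1/\delta}
\]
satisfies $(\partial_t-\Delta)v<0$ wherever $v>0$.
\end{proposition}

The second is the canonical neighborhood argument of Naff \cite[Section~3]{NaffCanonical}, as adapted by Chow.

\begin{proposition}[{\cite[Section~7]{Chow}}]\label{prop:cn}
Let $n\ge6$, and let a maximal closed connected flow satisfy $H>0$ and \eqref{eq:der} for $t\ge T/2$. Suppose that every connected nonflat smooth limit of rescalings, with scales tending to infinity, lies in an affine $(n+1)$-plane and satisfies $H>0$ and $|A|^2\le H^2/(n-1)$. Then assertion (iv) of Theorem~\ref{thm:B} holds.
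\end{proposition}

This statement is not displayed in \cite{Chow}, but it is what is proved there from equation (7.1) onward. That argument uses the cone $\cC_2$ and the assumption $n\ge10$ only through the hypotheses listed here. The results of \cite{NaffModels,NaffCanonical} on which it rests hold for $n\ge5$.

\begin{proof}[Proof of Theorem~\ref{thm:B}, and of Theorem~\ref{thm:C} for $k=2$]
Proposition~\ref{prop:deform} gives the first estimate in (iii). Since $n\ge6$, we may take $c_0>\frac1{n-1}$ in Proposition~\ref{prop:naff}. Choose $H_1>\max_MH(\cdot,0)$ so that $|A|^2\le c_0H^2$ wherever $H\ge H_1$. For $T'<T$, a positive maximum of $v$ on the compact set $\{H\ge H_1,\ t\le T'\}$ can occur only where $H=H_1$. At such points $v\le CH_1^2$. Hence $v$ is bounded on $\{H\ge H_1\}$, and $|\widehat A|\le CH^{1-\delta}$ there. Where $H\le H_1$, this estimate follows from $|A|\le CH$.

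Now consider a limit as in Proposition~\ref{prop:cn}. It inherits \eqref{eq:der}, so $H$ is positive at some point, and then everywhere by integration of the last estimate. By (iii), the limit satisfies $\widehat A=0$ and $|A|^2\le H^2/(n-1)$. In particular, $h$ has rank at least two. A connected flow with these properties lies in a fixed affine $(n+1)$-plane \cite[Lemma~2.3]{Chow}. Proposition~\ref{prop:cn} now gives (iv). The comparison of \eqref{eq:coneF} with $\cC_2$ is in Appendix~\ref{app}.
\end{proof}

\section{Optimality}\label{sec:sharp}

Let $\cC=\{f\ge0\}$ be a tensorial cone, with $f(A)=H^2-\Psi(A^\circ)=\min_wf_w(A)$. Since $\Psi$ is semialgebraic, it is smooth on a dense open set. We first show that a pointwise failure of the maximum principle can be realized on a closed submanifold. The last step uses a logarithmic cutoff, as in \cite{BH}.

\begin{lemma}\label{lem:realize}
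Suppose that $A_0\ne0$, $f(A_0)=0$, and $f$ is smooth near $A_0$. Let $Z\in\Sym^3V\otimes N$ satisfy $Df(A_0)[Z_j]=0$ for all $j$, and
\[
 \rho:=Df(A_0)[\Q(A_0)]-\sum_jD^2f(A_0)[Z_j,Z_j]<0 .
\]
Then there is an embedded sphere with $A\in\cC$ whose flow immediately leaves $\cC$.
\end{lemma}

\begin{proof}
Scale so that $\tr A_0=n\nu$, and put $\Lambda=Df(A_0)$. Then $\Lambda(\Id\otimes\nu)=2n^2$. Every symmetric matrix has constant diagonal in some orthonormal basis. We may therefore choose the basis of $V$ so that $\Lambda(E_i)=2n$ for $E_i=e_i\otimes e_i\otimes\nu$ and all $i$.

For a map $\varphi$ from a domain in $V$ to $N$, put $p=D\varphi$. In suitable orthonormal frames, the graph of $\varphi$ has second fundamental form
\[
 \cA[\varphi]=(\Id+pp^T)^{-1/2}D^2\varphi\big((\Id+p^Tp)^{-1/2}\,\cdot\,,(\Id+p^Tp)^{-1/2}\,\cdot\,\big).
\]

\emph{Step 1.} Fix $\delta>0$ with $2n\delta+\rho<0$. Let $\varphi_0(x)=\frac12A_0(x,x)+\frac16Z(x,x,x)+P(x)\nu$, where $P$ is a quartic form. Then
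\[
 f(\cA[\varphi_0])=P_2(x)+\Lambda(D^2P\otimes\nu)+O(|x|^3),
\]
with a quadratic form $P_2$ independent of $P$. A nonzero homogeneous second order operator with constant coefficients maps quartic forms onto quadratic forms, because its adjoint is multiplication by its symbol. So we can choose $P$ such that $f(\cA[\varphi_0])=\delta|x|^2+O(|x|^3)$.

\emph{Step 2.} Given $\eta,r>0$, choose a smooth even function $\psi$ which vanishes near $0$, such that $\psi''$ is nondecreasing on $[0,\infty)$ and equals $\eta$ on $[r,\infty)$. Put $\varphi_1=\varphi_0+\sum_i\psi(x_i)\nu$ and $s_i=\psi''(x_i)\in[0,\eta]$. Since $|\psi'(x_i)|\le|x|s_i$,
\[
 \cA[\varphi_1]=\cA[\varphi_0]+\sum_is_iE_i+O\Big(|x|\sum_is_i\Big).
\]
By the mean value theorem, we can fix small $\eta,R>0$, independent of $r$, such that
\[
 f(\cA[\varphi_1])\ge\sum_is_i\quad\text{for }|x|\le R,\qquad f\Big(A_0+\sum_it_iE_i\Big)\ge\sum_it_i\quad\text{for }t\in[0,\eta]^n .
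\]

\emph{Step 3.} Near the origin, a unit sphere in $V\oplus\R\nu$ is the graph of $\varphi_S=(1-\sqrt{1-|x|^2})\nu$. For small $r$, choose a cutoff $0\le\vartheta\le1$ which equals $1$ for $|x|\le\sqrt n\,r$, vanishes for $|x|\ge\sqrt r$, and satisfies $|x||D\vartheta|+|x|^2|D^2\vartheta|\le C/|\log r|$. Replace a cap of the sphere by the graph of $\varphi=\varphi_S+\vartheta(\varphi_1-\varphi_S)$.

We have $|\varphi_1-\varphi_S|+|x||D(\varphi_1-\varphi_S)|\le C|x|^2$, uniformly in $r$. On the annulus $\sqrt n\,r\le|x|\le\sqrt r$, it follows that
\[
 \cA[\varphi]=\vartheta\Big(A_0+\sum_is_iE_i\Big)+(1-\vartheta)\Id\otimes\nu+o(1)\qquad(r\to0),
\]
and $\max_is_i=\eta$ there. Since $\sqrt\Psi$ is a norm, the set $\{f>0,\ \bH\in\R_+\nu\}$ is convex. The main term therefore lies in a compact subset of $\{f>0\}$ which is independent of $r$. For small $r$, we obtain an embedded sphere with $f\ge0$ everywhere.

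At the origin, $A=A_0$, $\nabla A=Z$, $f=0$ and $\Delta f=2n\delta$. By \eqref{eq:Q}, $\partial_tf=2n\delta+\rho<0$ there at $t=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $U=e_1\otimes e_1-e_2\otimes e_2$ and $U'=e_1\otimes e_2+e_2\otimes e_1$, and consider
\[
 A=\Big(\frac Hn\Id+xU\Big)\otimes\nu_1+yU'\otimes\nu_2 .
\]
The vector field $\Q$ is tangent to this family, with
\[
 \dot H=\Big(\frac{H^2}n+2x^2\Big)H,\qquad\dot x=\Big(\frac{H^2}n+2x^2+4y^2\Big)x,\qquad\dot y=(4x^2+2y^2)y .
\]
Consequently,
\begin{equation}\label{eq:ode}
 \frac d{dt}\,\frac{x^2+y^2}{H^2}=\frac{2y^2}{H^2}\Big(6x^2+2y^2-\frac{H^2}n\Big).
\end{equation}
We have $U^2=U'^2$ and $(U^{[2]})^2=(U'^{[2]})^2$. Thus, on this family, every form $f_w$ defining $\cD(c)$ or $\cC_2$ is $H^2$ minus a positive multiple of $x^2+y^2$. The boundary of the cone is given by $x^2+y^2=aH^2$ for some $a>0$.

Suppose that $a>\frac1{6n}$. At a boundary point with $y/x$ small and nonzero, \eqref{eq:ode} shows that $Df_w(A)[\Q(A)]<0$ for every minimizing $w$. By compactness, the same holds at all nearby boundary points in $\Sym^2V\otimes N$. Choose one near which $f$ is smooth. There $Df=Df_w$, and Lemma~\ref{lem:realize} applies with $Z=0$.

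For $\cD(c)$, we have $a=c/(n+2)$. This proves the first assertion of (i), and the assertion about $\cC_1$. For $\cC_2$, we have
\[
 a=\frac{2(n+1)}{(n-1)(n-2)}\Big(\frac{4(2n-1)}{n-1}+\max\{2n-8,n-2\}\Big)^{-1}.
\]
The maximum is less than $2(n-2)$, so $a>\frac1{n(n-2)}\ge\frac1{6n}$ for $3\le n\le8$. For $n=9$, we find $a=\frac5{259}>\frac1{54}$. This proves (ii).

To complete (i), suppose that $c_{n,k}=\frac1{n-k}<c$. Then $A^{(k)}$ lies in the interior of $\cD(c)$, so $S^{n-k}(r)\times S^k(1)$ satisfies $\cD(c)$ for small $r$. Its flow collapses onto a $k$-sphere, with $|A|^2/H^2\to\frac1{n-k}$. This contradicts assertion (iii) of the corresponding theorem.

For (iii), write $f_w(A)=\sum_\alpha\phi_w(A_\alpha)$, with quadratic forms $\phi_w$ on $\Sym^2V$. Since $q>\dim\Sym^2V$, we can choose a boundary point $A_0$ near which $f$ is smooth and whose components span $\Sym^2V$. There is also a unit vector $\xi\in N$ orthogonal to the image of $A_0$. For minimizing $w$, the identity $Df(A_0)=Df_w(A_0)$ determines $\phi_w$. Call this common form $\phi$. For $X\in\Sym^2V$,
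\[
 f(A_0+tX\otimes\xi)=\min_w\big(f_w(A_0)+t^2\phi_w(X)\big)=t^2\phi(X)+o(t^2).
\]
If $\sum_j\phi(Z_j)>0$ for some $Z\in\Sym^3V$, then Lemma~\ref{lem:realize} applies to a large multiple of $Z\otimes\xi$. Preservation therefore forces $\sum_j\phi(Z_j)\le0$ for all such $Z$.

The same inequality holds for the average $\bar\phi$ of $\phi$ over $O(V)$. This average has the form $\bar\phi(X)=a_1(\tr X)^2-a_2|X|^2$, with $a_2>0$. Taking $Z_{ijk}=\delta_{ij}v_k+\delta_{jk}v_i+\delta_{ki}v_j$ gives $a_1/a_2\le\frac3{n+2}$. On $\cC$, we have $a_1H^2-a_2|A|^2=\sum_\alpha\bar\phi(A_\alpha)\ge f(A)\ge0$. This proves (iii).
\end{proof}

\appendix
\section{The example and the inclusions}\label{app}

\noindent\textit{Example~\ref{ex:sphere}.} By \cite[Appendix~A]{Chow}, $A^\circ(X,Y)$ is a constant multiple of the traceless part of $X\otimes Y+Y\otimes X$, and it is orthogonal to $\bH$. The ratio $|A|^2/H^2$ is continuous in $s$. It tends to $\frac1n$ as $s\to0$, and to the Veronese value $\frac{n+3}{2n+2}$ as $s\to\infty$. For these tensors,
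\[
 \mu=\frac{|A^\circ|^2}n,\qquad\lambda=\frac{2|A^\circ|^2}{n(n+2)},\qquad\omega=\frac{2|A^\circ|^2}{(n-1)(n+2)}.
\]
They lie in $\cD(c)$, \eqref{eq:coneE} and \eqref{eq:coneG} when $|A^\circ|^2/H^2$ is at most
\[
 \frac c2,\qquad\frac{n+2}{(n+13)(n-k)},\qquad\frac2n-O(n^{-2}),
\]
respectively. They satisfy \eqref{eq:coneF} when $|A|^2/H^2\le\frac{3n-4}{2(n-2)^2}$, and this bound exceeds $\frac3{2n}$.

\medskip
\noindent\textit{The cone \eqref{eq:coneF} contains $\cC_2$.} Fix orthonormal $e_1,e_2$. Let $J$ be the sum over $i$ in \eqref{eq:coneF}, and put $D=|A|^2-\frac{H^2}{n-2}$. We must show that $D+J\le0$ on $\cC_2$. Evaluate \eqref{eq:C2} on $e_1\wedge e_2$, and use $|U^{[2]}(e_1\wedge e_2)|\ge|U_{11}+U_{22}|$. After expanding $A^\circ$, we obtain
\[
 \frac{2(2n-1)}{n-1}D+2J+2|A_{11}+A_{22}|^2\le0 .
\]
If $D\ge0$, this gives $D+J\le0$. If $D<0$, put $B=A-\frac1{n-2}\Id\otimes\bH$. Then
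\[
 \frac{2J}{n-2}\le\sum_{i=1}^2\sum_\alpha|B_\alpha e_i|^2-\frac{2H^2}{(n-2)^2}\le|B|^2-\frac{2H^2}{(n-2)^2}=D<0,
\]
and again $D+J\le0$.

Taking the trace of \eqref{eq:C2} gives $|A^\circ|^2\le\frac{n+1}{(n-2)(3n-4)}H^2$. Hence $|A|^2\le\frac3{2n}H^2$ on $\cC_2$ for $n\ge26$, and Example~\ref{ex:sphere} shows that the inclusion is strict in high codimension.

\end{document}
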